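\documentclass[aps,preprint,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Collective Chaos in the Kuramoto Model\\ with a Bimodal Frequency Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the infinite-$N$ Kuramoto model with natural frequencies drawn from a sum of two Lorentzians. For identical Lorentzians, Martens et al.\ found three kinds of long-term behavior: incoherence, partial synchrony, and standing waves. They asked what unequal weights would change. Later studies found further stationary and periodic states, and an approximate reduction led to the claim that no bimodal distribution can produce chaos. Here we prove that chaos occurs for every pair of unequal weights, with suitable widths and detuning. Near a double-zero eigenvalue of the incoherent state, we calculate a surface of homoclinic bifurcations and give an explicit region beside it where the flow has positive topological entropy. We also locate a curve of inclination flips on this surface. Near that curve there are bimodal distributions for which varying the coupling strength alone produces strange attractors (for a set of couplings of positive measure), Smale horseshoes, and infinitely many coexisting stable oscillations. These parameter values accumulate on the homoclinic curve of the symmetric model. The attractors also attract solutions that start off the Ott-Antonsen manifold.
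\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

The Kuramoto model \cite{Kuramoto} describes phase oscillators that differ only in their natural frequencies and attract one another through a global sinusoidal coupling. For infinitely many oscillators, its only ingredients are the coupling strength $K$ and the frequency distribution $g(\omega)$. A basic question is how complicated $g$ must be before the collective motion can become complicated.

Distributions with two peaks were considered by Kuramoto \cite{Kuramoto} and by Crawford \cite{Crawford}. Martens et al.\ \cite{Martens} obtained the stability diagram for a sum of two identical Lorentzians. All the attractors they found are fixed points or limit cycles of a planar flow, and they left unequal weights as a problem for future work. Terada et al.\ \cite{Terada} and Yoneda and Yamaguchi \cite{Yoneda} subsequently treated an asymmetric product of Lorentzians. Kostin et al.\ \cite{Kostin} examined the same reduced equations as we do, introducing one kind of asymmetry at a time. These authors found new transitions and new forms of bistability, among states whose degree of synchrony is constant or periodic.

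Collective chaos has been observed numerically when something more is added: a time-periodic coupling \cite{So}, phase lags together with unequal coupling strengths \cite{Bick}, or a third peak \cite{Cheng,Smith}. Using a collective-coordinate approximation, Smith and Gottwald \cite{Smith} concluded that bimodal distributions, symmetric or not, cannot give chaos.

We prove that two Lorentzian peaks are enough, and that the asymmetry can be arbitrarily small. In particular, strange attractors, and parameter values with infinitely many attractors, lie arbitrarily close to the diagram of Ref.~\cite{Martens}.

\subsection{Reduction method}

The ansatz of Ott and Antonsen \cite{OA08} reduces the problem exactly to a three-dimensional flow. Without symmetry, the invariant plane used in Ref.~\cite{Martens} is lost. We exploit a different simplification. For any weights, there is a parameter point at which the incoherent state has a double zero eigenvalue, and near it the flow is a small perturbation of an integrable one.

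For equal weights this is a Takens-Bogdanov point with $O(2)$ symmetry, whose near-integrable structure is known from Dangelmayr and Knobloch \cite{DK}. Rucklidge and Knobloch \cite{RK} found that the symmetric normal form can have Shil'nikov chaos close to a global bifurcation, where averaging fails. Our chaos also lies close to a global bifurcation, but the saddle has real eigenvalues and the mechanism depends on broken symmetry. One ingredient is an inclination flip, a degeneracy known to generate horseshoes and H\'enon-like attractors in general vector fields \cite{HKK,Naudot}. The main task is to show that the Kuramoto model realizes the required geometry.

\subsection{Outline of the paper}

Section~\ref{sec:gov} derives the reduced equations and puts them in a convenient polynomial form. Section~\ref{sec:bif} states the two main theorems and calculates the homoclinic bifurcations on which they rest. The theorems are proved in Secs.~\ref{sec:entropy} and \ref{sec:attr}. Section~\ref{sec:trans} treats stability in the infinite-dimensional system, and Sec.~\ref{sec:disc} compares the results with earlier work. Two short calculations are given in the appendices. No step relies on numerical computation.

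\section{Governing Equations}\label{sec:gov}

\subsection{Problem definition}

In the limit $N\to\infty$, the system $\dot\theta_i=\omega_i+\frac KN\sum_j\sin(\theta_j-\theta_i)$ is described by a probability density $f(\theta,\omega,t)$ satisfying
\begin{equation}\label{pde}
\partial_tf+\partial_\theta\left[f\left(\omega+K\,{\rm Im}(ze^{-i\theta})\right)\right]=0,
\qquad z(t)=\iint e^{i\theta}f\,d\theta\,d\omega .
\end{equation}
The initial value problem is well posed \cite{Lancellotti}. We take the frequency marginal to be
\begin{equation}\label{g}
g(\omega)=\frac1\pi\left[\frac{w_1\Delta_1}{(\omega+\omega_0)^2+\Delta_1^2}
+\frac{w_2\Delta_2}{(\omega-\omega_0)^2+\Delta_2^2}\right],
\qquad w_{1,2}=\frac{1\pm\sigma}2 ,
\end{equation}
with $|\sigma|<1$, and we write $m=\sqrt{1-\sigma^2}$. Reference~\cite{Martens} treats $\sigma=0$, $\Delta_1=\Delta_2$.

\subsection{Derivation}\label{sec:deriv}

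We recall the reduction in terms of M\"obius maps \cite{OA08,Marvel}, a form needed again in Sec.~\ref{sec:trans}. Given a solution of (\ref{pde}), let $\Psi_{\omega,t}$ be the map from time $0$ to time $t$ of
\begin{equation}\label{riccati}
\dot\zeta=i\omega\zeta+\tfrac K2\left(z-z^*\zeta^2\right).
\end{equation}
For ${\rm Im}\,\omega\ge0$ it maps the closed unit disc into itself and is analytic in $\zeta$ and $\omega$. Since $e^{i\theta}$ obeys (\ref{riccati}) along characteristics,
\begin{equation}\label{zrep}
z(t)=\iint\Psi_{\omega,t}(e^{i\theta})f(\theta,\omega,0)\,d\theta\,d\omega .
\end{equation}
An Ott-Antonsen density is one of the form
\begin{equation}\label{oa}
f_{\rm OA}=\frac{g(\omega)}{2\pi}\,\frac{1-|\zeta_0(\omega)|^2}{|e^{i\theta}-\zeta_0(\omega)|^2},
\end{equation}
where $\zeta_0$ is analytic in the upper half plane and $\sup|\zeta_0|<1$. For such initial data, Poisson's formula in the disc and then in the half plane evaluates (\ref{zrep}). With $c_{1,2}=\mp\omega_0+i\Delta_{1,2}$ and $z_j(t)=\Psi_{c_j,t}(\zeta_0(c_j))$, we get
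\begin{equation}\label{ode}
\dot z_j=ic_jz_j+\tfrac K2\left(z-z^*z_j^2\right),\qquad z=w_1z_1+w_2z_2 .
\end{equation}

Every solution of (\ref{ode}) with small initial values arises in this way. Indeed, put $B_1=(\omega-c_2)/(\omega-c_2^*)$ and $B_2=(\omega-c_1)/(\omega-c_1^*)$, and take $\zeta_0=\sum_jz_j(0)B_j/B_j(c_j)$. In the regime studied below $z_j\to0$, while $|B_j(c_j)|^2\to1/(1+m^2)$. Hence all the orbits we construct are exact solutions of (\ref{pde}).

By the \emph{reduced flow} we mean (\ref{ode}) modulo a common rotation of $z_1$ and $z_2$.

\subsection{Scaling}

Choose the unit of time so that $K=4$. Equivalently, $\Delta_j$ and $\omega_0$ now stand for $4\Delta_j/K$ and $4\omega_0/K$. At the point
\begin{equation}
A_\sigma:\qquad \Delta_{1,2}=1\pm\sigma,\qquad\omega_0=m,
\end{equation}
the linearization of (\ref{ode}) at the origin has zero trace and determinant. The point $A_0$ is point A of Ref.~\cite{Martens}. At $A_\sigma$ the two terms of (\ref{g}) have equal heights. Appendix~\ref{app:bimodal} shows that $g$ has exactly two maxima there and at all nearby parameters.

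We replace $(\omega_0,\Delta_1,\Delta_2)$ by parameters $(\ep,a,\delta)$, with $\ep>0$:
\begin{equation}\label{params}
\omega_0=m\left(1+\tfrac12\ep^2\right),\qquad
\Delta_{1,2}=1\pm\sigma-\tfrac12m^2\ep^2(a\pm\ep\delta).
\end{equation}
We also introduce the time $\tau=m\ep t$ and real variables $p,h,u,n$ by
\begin{equation}\label{vars}
(1\pm\sigma)|z_{1,2}|^2=\tfrac12m^2\ep^2(r_+\pm\ep h),\quad
z_1^*z_2=\tfrac12m\ep^2(\ep u+ir_-),\quad r_\pm=p\pm\tfrac14\ep^2n .
\end{equation}
The identity $|z_1^*z_2|^2=|z_1|^2|z_2|^2$ becomes
\begin{equation}\label{cone}
pn=u^2+h^2 .
\end{equation}
This cone, with $p,n\ge0$, is the state space of the reduced flow. We stay away from its vertex, which is the incoherent state.

Put $k_j=2w_j$, $Z=z_1^*z_2$ and $j'=3-j$. Equation (\ref{ode}) gives
\begin{align*}
\tfrac{d}{dt}|z_j|^2&=-2\Delta_j|z_j|^2+2(1-|z_j|^2)\left(k_j|z_j|^2+k_{j'}{\rm Re}\,Z\right),\\
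\dot Z&=(2i\omega_0-\Delta_1-\Delta_2)Z+(1-Z)\left(k_1|z_1|^2+k_2|z_2|^2+2Z\right).
\end{align*}
Substituting (\ref{params}) and (\ref{vars}), we obtain the exact equations
\begin{equation}\label{sys}
\begin{aligned}
p'&=u\left[2+\tfrac e2(1-r_+-2r_-+\chi h)\right]+\mu\left[(a-r_+)p+\tfrac e2(\delta-h)h\right],\\
h'&=u(\chi r_+-eh)+\mu\left[(a-2r_+)h+\delta r_+\right],\\
u'&=n-r_-+r_-^2-eu^2+\mu(a-r_+)u,\\
n'&=2u(2r_--r_+-1+\chi h)+\mu\left[(a-r_+)n+2(\delta-h)h\right].
\end{aligned}
\end{equation}
Here a prime on a state variable denotes $d/d\tau$, $r_\pm=p\pm en/4$, $e=\kappa\mu$, and
\begin{equation}\label{phys}
\chi=\sigma\ep,\qquad\mu=m\ep,\qquad\kappa=\ep/m .
\end{equation}
The order parameter is given by
\begin{equation}\label{zmod}
|z|^2=\tfrac14m^2\ep^2(r_++\chi h+\mu u).
\end{equation}

It is useful to regard $\chi,\mu,\kappa$ as independent small parameters and to impose (\ref{phys}) afterwards. The cone remains invariant, because (\ref{sys}) implies
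\begin{equation}\label{cofactor}
(pn-u^2-h^2)'=2\left[\mu(a-r_+)-eu\right](pn-u^2-h^2)
\end{equation}
for all values of the parameters. The system is unchanged by the reflection
\begin{equation}\label{refl}
(h,\delta,\chi)\mapsto(-h,-\delta,-\chi).
\end{equation}

\section{Bifurcation Analysis}\label{sec:bif}

We will find that for small $\ep$ and $\delta=O(\ep)$, the reduced flow has a homoclinic orbit on a smooth surface
\begin{equation}\label{ahc}
a=a_{\rm HC}(\sigma,\ep,\delta)=\tfrac25+O(\ep).
\end{equation}
At $\sigma=\delta=0$ this is the homoclinic curve leaving point A in the diagram of Ref.~\cite{Martens}. For unequal weights, the dynamics near the surface depends on the ratio
\[
D=\frac{\delta}{\sigma\ep}.
\]

\begin{theorem}\label{thm1}
Let $0<|\sigma|<1$, $-\frac1{30}<D<\frac7{30}$ and $0<\vartheta<1$. Choose the parameters (\ref{params}) with $\delta=D\sigma\ep$ and
\begin{equation}\label{window}
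a=a_{\rm HC}-\vartheta\,\frac{(7-30D)(1+30D)}{3840}\,\frac{\sigma^2\ep^2}{|\ln\ep|}.
\end{equation}
For all sufficiently small $\ep$, locally uniformly in $(\sigma,D,\vartheta)$, the distribution $g$ is bimodal and the reduced flow has a compact invariant set of positive topological entropy.

On this set $|z(t)|$ alternates between plateaus near $m\ep/2$ and dips to $o(\ep)$. Each interval between dips is either short, lasting $(2\sqrt2+o(1))|\ln\ep|/(m\ep)$, or long, lasting at least $2/\vartheta-1-o(1)$ times as much. Every two-sided sequence in which successive long intervals are separated by one or two short ones is realized.
\end{theorem}

The set in Theorem~\ref{thm1} need not attract. The next result concerns attractors. By a \emph{strange attractor} we mean an asymptotically stable compact invariant set that carries an ergodic Sinai-Ruelle-Bowen (SRB) measure with a positive Lyapunov exponent.

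\begin{theorem}\label{thm2}
Let $0<|\sigma|<1$. Arbitrarily close to $A_\sigma$ there is a bimodal distribution (\ref{g}) with the following properties. As $K$ varies near $4$ with $g$ fixed, the reduced flow has
\begin{enumerate}
\item[(i)] a strange attractor, for a set of $K$ of positive Lebesgue measure;
\item[(ii)] a hyperbolic Smale horseshoe, for an interval of $K$;
\item[(iii)] infinitely many stable periodic orbits, for some values of $K$.
\end{enumerate}
The same holds for all sufficiently close weights, widths and detunings. Moreover, every point of the symmetric homoclinic curve sufficiently near $A_0$ is a limit, as $\sigma\to0$, of parameter values of each of these three kinds.
\end{theorem}

\subsection{The integrable limit}

For $\mu=0$, and hence $e=0$, the system (\ref{sys}) has the first integrals
\begin{equation}
\ell=h-\tfrac14\chi p^2,\qquad
E=n+p-\tfrac12p^2-\chi\ell p-\tfrac1{12}\chi^2p^3 .
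\end{equation}
On a common level set, $p'=2u$ and, by (\ref{cone}),
\begin{equation}\label{U}
u^2=U(p)\equiv\tfrac1{48}\chi^2p^4+\tfrac12p^3-\left(1-\tfrac12\chi\ell\right)p^2+Ep-\ell^2 .
\end{equation}
When $\ell=\chi=0$, the point $(p,h,u,n)=(1,0,0,0)$ is a saddle within its level of $\ell$, with eigenvalues $\pm\sqrt2$. It has the homoclinic loop
\begin{equation}\label{loop}
p=\tanh^2(\tau/\sqrt2),\qquad h=0,\qquad u=p'/2,\qquad n=(1-p)^2/2 .
\end{equation}
The loop avoids the vertex, since $n=1/2$ when $p=0$.

For small $\ell$ and $\chi$ the saddle persists at $p=P(\ell)$, $E=E_*(\ell)$, where $P$ is a double root of $U$. Conservation of $E$ preserves the loop, which turns around at a simple root $p_0$ near zero. Differentiating $U(P)=0$ gives
\[
dE_*/d\ell=2\ell/P-\chi P/2 .
\]
The function $X=E-E_*(\ell)$ vanishes on the loops and is negative just inside them. Its differential on the cone vanishes along the curve of saddles.

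For $\kappa=0$ and $\mu\ne0$, direct differentiation gives $\ell'=\mu Q$ and $X'=\mu G$, where
\begin{align}
Q&=(a-2p)\ell+\delta p-\tfrac14\chi ap^2,\label{Q}\\
G&=(a-p)(n+p-p^2-\chi hp)+2(\delta-h)h-(\chi p+dE_*/d\ell)\,Q.\label{G}
\end{align}

\subsection{Local and global maps}\label{sec:maps}

The curve of saddles is normally hyperbolic, and $\ell$ is a slow variable. Fenichel's theory \cite{Fenichel,Jones} therefore gives local coordinates $(x_+,x_-,s)$ in which
\begin{equation}\label{fen}
x_+'=\Lambda_+x_+,\qquad x_-'=-\Lambda_-x_-,\qquad
s'=\mu\left[\cV(s)+O(x_+x_-)\right],
\end{equation}
with functions $\Lambda_\pm$ close to $\sqrt2$, and with $s=\ell$ at $\mu=0$. The coordinates have any prescribed finite smoothness, jointly in the state and the parameters. We cut off the perturbation outside a fixed small interval of $\ell$, using an even function. This makes the invariant manifolds and their fibers unique, so the coordinates can be chosen to respect (\ref{refl}), with $s$ odd. The cutoff does not affect our orbits, which have $\ell=O(\ep)$.

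Choose signs so that the loop leaves along $x_+>0$ and returns along $x_->0$. At $\mu=0$ we have $X=-Hx_+x_-$, with $H(x_+,x_-,s)$ smooth and positive. Using the same function $H$ for $\mu\neq0$, define $I=Hx_+x_-$. The ratio $I'/I$ is smooth and vanishes at $\mu=0$, so
\begin{equation}\label{Idot}
I'=O(\mu I).
\end{equation}

We use $(I,s)$ as coordinates on the exit section $x_+=\rho$ and on the entry section $x_-=\rho$, where $\rho>0$ is small and fixed. The flow along the loop maps the first section to the second. At $\mu=0$ this map is the identity, so in general it has the form
\begin{equation}\label{global}
\bar I=I-\mu\cM(s)+O(\mu I),\qquad \bar s=s+\mu\cJ(s)+O(\mu I).
\end{equation}
The functions $\cV,\cM,\cJ$ are smooth in $(s,a,\delta,\chi,\kappa,\mu)$. Under a simultaneous change of sign of $(s,\delta,\chi)$, the function $\cM$ is even, while $\cV$ and $\cJ$ are odd.

At $\kappa=\mu=0$ they are given by Melnikov integrals along the loop with $\ell=s$:
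\begin{equation}\label{mel}
\cV=Q(P),\qquad \cM=\int_{-\infty}^\infty G\,d\tau,\qquad
\cJ=\tau_g\cV+\int_{-\infty}^\infty[Q(p)-Q(P)]\,d\tau ,
\end{equation}
where $\tau_g$ is the travel time between the sections. The first formula is the usual slow equation.

For the other two, let $F$ be $X$ or $\ell$, and write $F'=\mu F_1$. An orbit in $x_-=0$ converges exponentially in backward time to the orbit on the slow curve $x_\pm=0$ with the same $s$. The difference of $F$ between these orbits is thus $\mu$ times the integral of the difference of $F_1$. The same holds in forward time in $x_+=0$. Start at $(0,s)$ on the exit section, and add these two differences to the change of $F$ between the sections. The result is
\begin{multline*}
F_{\rm entry}(\bar I,\bar s)-F_{\rm entry}(0,\bar s)+F_{\rm slow}(\bar s)-F_{\rm slow}(s)\\
=\mu\tau_gF_1(P)+\mu\int_{-\infty}^\infty[F_1-F_1(P)]\,d\tau+o(\mu).
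\end{multline*}
Up to $O(\mu^2)$, the left side is $-\bar I$ for $F=X$ and $\bar s-s$ for $F=\ell$. Also $G(P)=0$, since $dX=0$ at the saddles. This proves (\ref{mel}).

\subsection{Evaluation of the integrals}

On a loop, $Q$ and $G$ are polynomials in $p$, and $U=(P-p)^2U_1(p)$ with $U_1(p_0)=0$. For a polynomial $F$ vanishing at $P$,
\[
\int_{-\infty}^\infty F\,d\tau=\int_{p_0}^P\frac{F}{P-p}\,\frac{dp}{\sqrt{U_1}} .
\]
The substitution $p=p_0+(P-p_0)x^2$ shows that this is analytic in the parameters. We may therefore expand in $(\ell,\delta,\chi)$. In this subsection, $\simeq$ means that we omit multiples of $\chi^2$ and terms of degree three or more.

Up to multiples of $\chi^2$, we have $U_1=(p-p_0)/2$. Hence
\[
\int_{-\infty}^\infty F\,d\tau\simeq2\sqrt{2(P-p_0)}\,\Big\langle\frac F{P-p}\Big\rangle,
\]
where the brackets denote the average over $0\le x\le1$. Comparing coefficients in (\ref{U}) gives
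\begin{equation}\label{roots}
p_0\simeq2\ell^2,\qquad P\simeq1-\tfrac12\chi\ell-\ell^2,\qquad E_*\simeq\tfrac12P^2+2\ell^2 .
\end{equation}
The averages we need are $\langle p\rangle=(P+2p_0)/3$ and $\langle p^2\rangle=(3P^2+4Pp_0+8p_0^2)/15$.

On the loop, $n+p-p^2-\chi hp\simeq E_*-p^2/2$. Thus (\ref{G}) becomes
\begin{align*}
G\simeq{}&(a-p)\left[\tfrac12(P^2-p^2)+2\ell^2\right]+2\delta\ell-2\ell^2+\tfrac12\chi\delta p^2-\chi\ell p^2\\
&-\left[2\ell+\chi\left(p-\tfrac12\right)\right]\left[(a-2p)\ell+\delta p-\tfrac14\chi ap^2\right].
\end{align*}
Collecting terms and dividing by $P-p$, we find
\[
\frac G{P-p}\simeq\tfrac12(a-p)(P+p)-2\ell^2+2\delta\ell+\tfrac12\chi\delta p
+\chi\ell\left[\tfrac12a(1-p)-p\right].
\]
By (\ref{roots}), the first term has average
$\frac23a-\frac4{15}-\frac25\ell^2+(\frac4{15}-\frac a3)\chi\ell$.
In the other terms we may use $\langle p\rangle=1/3$. Likewise,
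\[
\frac{Q(p)-Q(P)}{P-p}=2\ell-\delta+\tfrac14\chi a(P+p).
\]
At $\kappa=\mu=0$ we therefore have
\begin{align}
\cV&\simeq(a-2)s+\delta-\tfrac14a\chi,\label{Vexp}\\
\cM&\simeq2\sqrt{2(P-p_0)}\left[\tfrac23\left(a-\tfrac25\right)-\tfrac{12}5s^2+2\delta s-\tfrac1{15}\chi s+\tfrac16\chi\delta\right],\label{Mexp}\\
\cJ-\tau_g\cV&\simeq2\sqrt2\left[2s-\delta+\tfrac13a\chi\right].\label{Jexp}
\end{align}
By parity, the omitted terms contribute only at third order to $\cV$, $\cJ$, $\partial_s\cM$ and $\partial_\delta\cM$.

\subsection{Homoclinic bifurcations and the inclination flip}\label{sec:flip}

For $a$ near $2/5$, the function $\cV$ has a simple zero $s_*$, with $\partial_s\cV\approx-8/5$. For $\mu>0$, the point $(0,0,s_*)$ is a hyperbolic saddle of the reduced flow. Its local stable manifold is $x_+=0$. The strong stable and unstable manifolds are the lines $s=s_*$ in $x_+=0$ and $x_-=0$, respectively.

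By (\ref{global}), a homoclinic orbit exists when $\cM(s_*)=0$. Since $\partial_a\cM\approx4\sqrt2/3$, the implicit function theorem gives the surface (\ref{ahc}).

Now put $s=\chi L$ and $\delta=\chi D$. The odd functions $\cV$, $\cJ$ and $\partial_s\cM$ vanish at $\chi=0$ for all $\kappa$ and $\mu$, so their quotients by $\chi$ are smooth. This is what lets us determine their signs, although $\chi$ is no larger than the other small parameters. Under (\ref{phys}), for bounded $D$ and $a=2/5+O(\ep)$, Eqs.~(\ref{Vexp})--(\ref{Jexp}) give
\begin{align}
s_*&=\chi\left[\tfrac58D-\tfrac1{16}+O(\ep)\right],\nonumber\\
M_1\equiv\partial_s\cM(s_*)&=2\sqrt2\,\chi\left[\tfrac7{30}-D+O(\ep)\right],\label{M1}\\
J_0\equiv\cJ(s_*)&=\tfrac1{\sqrt2}\,\chi\left[D+\tfrac1{30}+O(\ep)\right].\label{J0}
\end{align}
To leading order, the range of $D$ in Theorem~\ref{thm1} is the range where $M_1J_0>0$.

At the upper end of this range $M_1$ vanishes. To locate that point, consider the equations
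\[
\cV/\chi=0,\qquad\cM=0,\qquad\partial_s\cM/\chi=0
\]
for $(L,a,D)$. At $\chi=\kappa=\mu=0$, the second gives $a=2/5$, and the others become
\[
-\tfrac85L+D=\tfrac1{10},\qquad-\tfrac{24}5L+2D=\tfrac1{15}.
\]
The solution is nondegenerate. It therefore continues to a smooth family
\begin{equation}\label{flip}
L=\tfrac1{12}+O(\ep),\qquad a=\tfrac25+O(\ep),\qquad D=\tfrac7{30}+O(\ep),
\end{equation}
uniformly for $\sigma$ in compact subsets of $(-1,1)$, including $\sigma=0$. For $\sigma\ne0$ and small $\ep>0$ we have, at $s=s_*$,
\begin{equation}\label{nondeg}
\cM=\partial_s\cM=0,\qquad\partial_s^2\cM\neq0,\qquad\cJ\ne0 .
\end{equation}
Moreover, the map $(a,\delta)\mapsto(\cM(s_*),\partial_s\cM(s_*))$ is a local diffeomorphism there.

Geometrically, the invariant surface $x_-=0$ returns with a quadratic tangency to the stable manifold. Since $\cJ\neq0$, the homoclinic orbit approaches the saddle along the weak stable direction. This is an \emph{inclination flip}.

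\subsection{Dependence on the coupling strength}

We also need to know that changing $K$ at fixed $g$ breaks the homoclinic orbit at (\ref{flip}). The scaled widths and detuning are proportional to $1/K$, so (\ref{params}) gives
\[
\frac{d\ep}{d\ln K}=O(\ep^{-1}),\qquad
\frac{da}{d\ln K}=\frac2{\ep^2}\left(\frac1{m^2}+a\right),\qquad
\frac{d\delta}{d\ln K}=\frac{2\sigma}{m^2\ep^3}+O(\ep^{-1}).
\]
At the flip, $\partial_s\cM=0$ and $\partial_\delta\cM=2\sqrt2\,\chi[\frac13+O(\ep)]$. The derivatives of $\cM$ with respect to $\chi,\kappa,\mu$ are bounded. Hence
\begin{equation}\label{dK}
\frac{d\cM(s_*)}{d\ln K}=\frac{2\sqrt2}{\ep^2}\left[\frac{4+2\sigma^2}{3m^2}+\frac8{15}+O(\ep)\right]>0 .
\end{equation}

\section{An Explicit Chaotic Region}\label{sec:entropy}

We now prove Theorem~\ref{thm1}. The mechanism is a competition between two effects on $s$. Each trip around the loop pushes $s$ away from $s_*$ by about $\mu J_0$. Each stay near the saddle lets $s$ relax by an amount proportional to the length of the stay. That length in turn depends sensitively on earlier values of $s$.

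\subsection{The return map}

Define
\[
T_0=2\sqrt2\,|\ln\ep|,\qquad T_1=T_0/\vartheta,\qquad\Gamma=\sqrt2\,(T_1-T_0).
\]
Note that $\Gamma\to\infty$ as $\ep\to0$. The numbers $\mu$, $M_1$ and $J_0$ are all of exact order $\ep$, and $M_1J_0>0$. We have
\[
\cM(s)=-\tfrac{4\sqrt2}3(a_{\rm HC}-a)(1+o(1))+M_1(s-s_*)+O\big((s-s_*)^2\big).
\]
By (\ref{window}), (\ref{M1}) and (\ref{J0}), it follows that $\cM$ has a zero $s_0$ with
\begin{equation}\label{s0}
s_0-s_*=\frac{5J_0}{8T_1}(1+o(1)).
\end{equation}
This distance is of order $\ep/|\ln\ep|$. Consequently, for $s-s_0=O(\ep^2)$,
\begin{equation}\label{near}
\cV(s)\sim-J_0/T_1,\qquad\cJ(s)\sim J_0,\qquad\partial_s\cM(s)\sim M_1 ,
\end{equation}
where $\sim$ means that the ratio tends to one.

On the entry section introduce coordinates $(y,V)$ by
\[
I=(1-\vartheta)\mu^2M_1J_0\,y,\qquad s=s_0+\mu J_0\left[1-(1-\vartheta)V\right].
\]
Consider the rectangle $e^{-4\Gamma}\le y\le2$, $|V|\le2$, and set $\varphi=-(\ln y)/\Gamma$. All the following estimates are uniform on this rectangle.

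Let $T$ be the time from entry to exit. In (\ref{fen}) we have $\Lambda_+=\sqrt2+O(\ep+|x_+|+|x_-|)$, and the time integral of $|x_+|+|x_-|$ is bounded. Integrating the equation for $x_+$ gives $\ln(1/I)=\sqrt2\,T(1+O(\ep))+O(1)$. Since $I$ is comparable to $\ep^4y$,
\begin{equation}\label{T}
T=T_0+\varphi\,(T_1-T_0)+O(1).
\end{equation}
In particular $\mu T\to0$, so by (\ref{Idot}) the passage changes $I$ by a factor $1+o(1)$. By (\ref{fen}) and (\ref{near}), it changes $s$ by $-\mu J_0T/T_1+o(\ep^2)$. At the exit, therefore,
\[
s=s_0-(1-\vartheta)\mu J_0\left[V+\varphi-1+o(1)\right].
\]
Applying (\ref{global}), we find that successive entry points satisfy
\begin{equation}\label{ret}
V_{j+1}-V_j=\varphi_j-1+o(1),\qquad y_{j+1}-y_j=V_{j+1}+o(1).
\end{equation}
The two error terms are continuous functions of $(y_j,V_j)$ on the whole rectangle. With these terms included, (\ref{ret}) is exactly the return map.

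\subsection{Symbolic dynamics}

We continue orbits from a singular limit, in the spirit of the anti-integrable method \cite{Aubry}. Let $\mathcal B\subset\mathbb Z$ be any set, unbounded in both directions, whose consecutive elements differ by $2$ or $3$. It will mark the long intervals.

As unknowns we take all the $V_j$, together with $\varphi_j$ for $j\in\mathcal B$ and $y_j$ for $j\notin\mathcal B$. The remaining quantities are $y_j=e^{-\Gamma\varphi_j}$ on $\mathcal B$ and $\varphi_j=-(\ln y_j)/\Gamma$ off $\mathcal B$. They are $o(1)$ when the unknown $y_j$ and $\varphi_j$ stay in a compact subset of $(0,\infty)$, and we absorb them in the error terms.

What remains of (\ref{ret}) is a linear system. Without the errors, it reads
\[
y_{j+1}-2y_j+y_{j-1}=\varphi_j-1,\qquad V_j=y_j-y_{j-1},
\]
with $y_j=0$ on $\mathcal B$ and $\varphi_j=0$ off $\mathcal B$. Each gap of $\mathcal B$ is a separate Dirichlet problem with one or two unknowns. A gap of length $2$ has $y_j=1/2$ at its midpoint, and a gap of length $3$ has $y_j=1$ at both interior points. On $\mathcal B$ we then get
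\[
\varphi_j=1+y_{j-1}+y_{j+1}\in[2,3],
\]
and $|V_j|\le1$ everywhere. The same elimination solves the system uniquely for any prescribed bounded errors. The solution changes by at most a universal constant times their supremum, and each component depends on finitely many of them.

Consider the sequences of unknowns within $1/4$ of the error-free solution in every component. They form a convex set that is compact in the product topology, and all their points lie in our rectangle. Given such a sequence, evaluate the errors on it and solve the linear system. This defines a continuous map, which for small $\ep$ sends the set into itself, uniformly in $\mathcal B$. The Schauder-Tychonoff theorem gives a fixed point, and a fixed point is an orbit of the return map.

Take all orbits that obey these bounds for some $\mathcal B$. Their points form a compact invariant set. The two cases $y_j\ge1/4$ and $\varphi_j\ge7/4$ are separated, so this set maps continuously onto the shift space of all admissible $\mathcal B$. That shift has entropy $\ln x>0$, where $x>1$ solves $x^3=x+1$. The return time is bounded for fixed $\ep$, so the flow has positive entropy too.

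The description of $|z(t)|$ follows from (\ref{zmod}), (\ref{loop}) and (\ref{T}), because $\varphi_j=o(1)$ off $\mathcal B$ and $\varphi_j\ge2-o(1)$ on $\mathcal B$. This proves Theorem~\ref{thm1}.

\section{Strange Attractors}\label{sec:attr}

To prove Theorem~\ref{thm2}, we show that a rescaled return map near the inclination flip is very close to a H\'enon map, with $K$ as its parameter.

\subsection{Coordinates near the saddle}

Write the eigenvalues of the saddle as $\lambda$, $-\alpha\lambda$, $-\beta\lambda$, with $\lambda>0$ and $0<\alpha<\beta$. Appendix~\ref{app:eig} shows that along (\ref{flip})
\begin{equation}\label{eig}
\alpha=\tfrac{4\sqrt2}5m\ep+O(\ep^2),\qquad
\beta-1-\alpha=\frac m{\sqrt2}\left(\frac35+\frac{8\sigma^2}{45}\right)\ep^3+O(\ep^4).
\end{equation}
It also shows that for each $\sigma$, the numbers $1,\alpha,\beta$ are rationally independent for all but countably many small $\ep$. Fix $\sigma\ne0$ and such an $\ep$. Put $k=1/\alpha$ and $\gamma=\beta/\alpha$. By (\ref{eig}), we may take $\ep$ small enough that
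\begin{equation}\label{kg}
k>33,\qquad 0<\gamma-k<2 .
\end{equation}

Sternberg's theorem with parameters \cite{Takens,IY} says that near a nonresonant saddle a smooth family can be linearized by a change of coordinates of any prescribed finite smoothness, jointly in the state and the parameters. We take $C^6$ coordinates, and a time unit, in which
\[
\dot x_1=x_1,\qquad\dot x_2=-\alpha x_2,\qquad\dot x_3=-\beta x_3
\]
for all nearby parameters. After scaling the axes, the homoclinic orbit leaves through $x_1=1$ and returns through $x_2=1$. The latter is possible because $\cJ\ne0$.

Use coordinates $(y,v)=(x_2,x_3)$ on the first of these sections and $(x,q)=(x_1,x_3)$ on the second. The flow around the loop is a diffeomorphism $(x,q)=(F_1(y,v),F_2(y,v))$. For $x>0$, the passage near the saddle gives $y=x^\alpha$ and $v=qy^\gamma$. In the coordinates $(y,q)$, with $y>0$, the return map is therefore
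\begin{equation}\label{ret2}
\bar y=\Phi_1(y,q)^\alpha,\qquad\bar q=\Phi_2(y,q),\qquad
\Phi_i(y,q)=F_i(y,q|y|^\gamma).
\end{equation}
Since $\gamma>33$, the functions $\Phi_i$ are $C^6$ across $y=0$.

We must transfer the conditions (\ref{nondeg}) to $F_1$. Near the saddle, the invariant surface $x_-=0$ is a graph $x_3=\phi(x_1,x_2)$. Invariance gives
\[
\partial_2^j\phi(x_1,0)=e^{(j\alpha-\beta)t}\,\partial_2^j\phi(e^{-t}x_1,0).
\]
Letting $t\to\infty$ shows that these derivatives vanish for $j\le2$. Up to $O(y^3)$, then, $F_1(y,0)$ and $-\mu\cM(s)$ measure the displacement of the same curve from the stable manifold. They differ by a nonvanishing factor and a change of variable taking $y=0$ to $s=s_*$, both smooth in the parameters.

Section~\ref{sec:flip} and Eq.~(\ref{dK}) now show that, at the flip and at $(y,v)=(0,0)$,
\[
F_1=\partial_yF_1=0,\qquad\partial_y^2F_1\ne0,\qquad\partial_KF_1\ne0,
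\]
and that $(a,\delta)\mapsto(F_1,\partial_yF_1)$ is a local diffeomorphism. Since $(F_1,F_2)$ is a diffeomorphism and $\partial_yF_1=0$, we also have $\partial_vF_1\ne0$ and $\partial_yF_2\ne0$.

\subsection{Rescaling to the H\'enon map}

For small $\eta>0$, the implicit function theorem solves
\[
\Phi_1(\eta,q)=\eta^k,\qquad\partial_y\Phi_1(\eta,q)=0,\qquad\Phi_2(\eta,q)=q
\]
for $(q,a,\delta)=(q_\eta,a_\eta,\delta_\eta)$. Here $k$ depends on the parameters, but $|\eta|^k$ and its first derivatives vanish at $\eta=0$. These values, inserted in (\ref{params}), define the distribution $g$ of Theorem~\ref{thm2}. At $K=4$, the point $(\eta,q_\eta)$ is fixed by (\ref{ret2}).

At this point evaluate $k$, $\gamma$ and
\[
C_0=\partial_K\Phi_1,\qquad C_1=\partial_y\Phi_2,\qquad
C_2=\tfrac12\partial_y^2\Phi_1,\qquad C_3=\partial_vF_1 .
\]
Each $C_i$ has a nonzero limit as $\eta\to0$. Set
\[
\xi=\frac{k\eta^{k-1}}{C_2},\qquad b=\frac{C_1C_3}k\,\eta^{\gamma-k+1},
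\]
and rescale by
\[
y=\eta-\xi Y,\qquad q=q_\eta-C_1\xi W,\qquad K=4-\frac{C_2}{C_0}\,\xi^2c .
\]
The derivatives $\partial_q\Phi_2$, $\partial_y\partial_q\Phi_1$ and $\partial_q^2\Phi_1$ are $O(\eta^{\gamma-1})=O(\xi)$. Taylor's theorem therefore gives
\[
\Phi_1=\eta^k\left[1+\frac{k\xi}\eta\left(Y^2-bW-c+O(\xi)\right)\right],\qquad
\Phi_2=q_\eta-C_1\xi Y+O(\xi^2).
\]
The exponent in (\ref{ret2}) is $\alpha=1/k+O(\xi^2)$ when $K$ varies in this range. Raising $\Phi_1$ to that power, we obtain
\begin{equation}\label{henon}
\bar Y=c-Y^2+bW+O(\eta^{k-2}),\qquad\bar W=Y+O(\eta^{k-2}).
\end{equation}
These estimates hold in the $C^3$ norm in $(Y,W,c)$ on any bounded set. By (\ref{kg}), $b$ is nonzero and tends to zero with $\eta$, and the errors in (\ref{henon}) are $o(|b|^{10})$.

\subsection{Attractors and horseshoes}

\emph{Part (i).} We use the theory of Wang and Young \cite{WY01,WY08}, which extends that of Benedicks and Carleson \cite{BC} and Mora and Viana \cite{MV}. The special case we need is the following.

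\begin{quote}
Suppose that at $c=c_*\in(1,2)$ the critical orbit of $Y\mapsto c-Y^2$ lands on a repelling fixed point, and crosses it with nonzero speed as $c$ varies. Consider embeddings
$(Y,\tilde W)\mapsto(c-Y^2+\tilde W+bR_1,\;bR_2)$.
Assume that $R_1,R_2$ are bounded in $C^3$ in $(Y,\tilde W,c)$, and that the modulus of the Jacobian is comparable to $|b|$, uniformly in $b$. Then for every small $b\ne0$ there is a set of $c$ of positive measure near $c_*$ for which the map has a trapping region whose maximal invariant set carries an ergodic SRB measure with a positive Lyapunov exponent.
\end{quote}

Take $c_*\in(1.5,1.6)$ to be the root of $c^3-2c^2+2c-2=0$. The positive fixed point $Y_+=(\sqrt{1+4c}-1)/2$ is then repelling and equals $c^2-c$. The critical orbit is $0\mapsto c\mapsto-Y_+\mapsto Y_+$. The crossing speed is nonzero because
\[
\frac d{dc}(c^2-c-Y_+)=2c-1-\frac1{\sqrt{1+4c}}>0 .
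\]
Putting $\tilde W=bW$ brings (\ref{henon}) to the stated form, after the errors are cut off outside a bounded range of $W$ that contains the image. Derivatives of order at most three lose at most three powers of $b$, so $R_1$ and $R_2$ are bounded. In the coordinates $(Y,W)$ the inverse of the H\'enon map has Lipschitz constant $O(1/|b|)$ on bounded sets, so the errors do not spoil injectivity. The Jacobian is $-b(1+o(1))$. The theorem applies, and suspending its attractor under the flow proves (i).

\emph{Part (ii).} As $\eta\to0$, the maps (\ref{henon}) converge in $C^3$ to $(Y,W)\mapsto(c-Y^2,Y)$. At $c=6$, this map stretches each of the two strips $\sqrt2\le|Y|\le\sqrt{10}$ across the square $|Y|,|W|\le4$. It expands $Y$ by at least $2\sqrt2$ and collapses the $W$ direction. The crossing and cone conditions are open, so (\ref{henon}) has a hyperbolic horseshoe for $c$ near $6$, as in Ref.~\cite{DN}.

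\emph{Part (iii).} Let $Y_c=(1+\sqrt{1+4c})/2$. For $c$ near $2$, the limiting map has a saddle at $(-Y_c,-Y_c)$, with eigenvalues $2Y_c$ and $0$. Its unstable manifold contains the vertex of the parabola $Y=c-W^2$, and its stable set contains the line $Y=Y_c$. These curves have a quadratic tangency at $c=2$, which unfolds with speed $d(c-Y_c)/dc=2/3$.

The two arcs persist under small $C^3$ perturbations \cite{PT}. Thus (\ref{henon}) generically unfolds a quadratic homoclinic tangency of an area-contracting saddle. By the theorem of Newhouse and Robinson \cite{Newhouse,Robinson}, any such $C^3$ family has nearby parameter values with infinitely many periodic sinks. This proves (iii).

The bound $|b|^{10}$ on the errors survives sufficiently small changes of $g$, so all three conclusions do too.

Finally, the required smallness of $\ep$ is uniform for $|\sigma|\le1/2$. The family (\ref{flip}) is continuous in $(\sigma,\ep)$, and at $\sigma=0$ it has $\delta=0$ and $a=a_{\rm HC}$. Given a point of this symmetric curve, let $\sigma\to0$, choose nonresonant values of $\ep$ converging to the given one, and let $\eta\to0$ sufficiently fast. The resulting parameters converge to the given point. This completes the proof of Theorem~\ref{thm2}.

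\section{Transverse Stability}\label{sec:trans}

It remains to check that attractors of the reduced flow attract in the full equation (\ref{pde}). Attraction to the Ott-Antonsen manifold, in a weak sense, is known for suitably regular data \cite{OA09,DF}. The following variant of that idea is sufficient here.

\begin{proposition}
Let $\mathcal A$ be an asymptotically stable compact invariant set of (\ref{ode}), and let $f_{\rm OA}$ be a density (\ref{oa}) whose values $(z_1,z_2)$ lie in the basin of $\mathcal A$. Let $f_0$ be any probability density with marginal $g$ that is sufficiently close to $f_{\rm OA}$ in $L^1$. Then the solution of (\ref{pde}) starting from $f_0$ has
\[
z(t)=w_1z_1(t)+w_2z_2(t)+d(t),\qquad d(t)\to0,
\]
where $(z_1,z_2)$ solves (\ref{ode}) up to a forcing $O(|d(t)|)$ and converges to $\mathcal A$.
\end{proposition}

To prove this, define $\Psi_{\omega,t}$ using the order parameter of the solution starting from $f_0$, and let $z_j=\Psi_{c_j,t}(\zeta_0(c_j))$. The calculation of Sec.~\ref{sec:deriv} gives the stated decomposition and forced equations, with
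\[
d(t)=\iint\Psi_{\omega,t}(e^{i\theta})\,(f_0-f_{\rm OA})\,d\theta\,d\omega,
\qquad|d(t)|\le\|f_0-f_{\rm OA}\|_{L^1}.
\]
The difference $f_0-f_{\rm OA}$ has zero mean in $\theta$. It is therefore an $L^1$ limit of finite linear combinations of functions $e^{-ij\theta}\mathcal L(\omega)$, where $j\ne0$ and $\mathcal L$ is a Lorentzian.

If $\mathcal L$ has its upper pole at $\omega_c$, the corresponding integral vanishes for $j<0$. For $j>0$ it is $2\pi$ times the $j$th Taylor coefficient of $\Psi=\Psi_{\omega_c,t}$. From (\ref{riccati}),
\[
\frac d{dt}\ln\frac{|\partial_\zeta\Psi|}{1-|\Psi|^2}
=-({\rm Im}\,\omega_c)\,\frac{1+|\Psi|^2}{1-|\Psi|^2}\le-{\rm Im}\,\omega_c .
\]
Thus $\partial_\zeta\Psi\to0$ locally uniformly in the disc, and these coefficients tend to zero. It follows that $d(t)\to0$.

The forcing is therefore uniformly small and tends to zero. An asymptotically stable compact set has a smooth strict Lyapunov function on its basin. A small forcing keeps the solution in a compact sublevel set, and a decaying one lets it enter and remain in every smaller one. This proves the proposition.

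The proposition applies to each attractor of Theorem~\ref{thm2}, taken together with its rotations. It requires no analyticity of $f_0$.

\section{Discussion}\label{sec:disc}

\subsection{The symmetric diagram}

Martens et al.\ \cite{Martens} obtained the homoclinic curve numerically. Equations (\ref{params}) and (\ref{ahc}) give its tangent at point A. In the original units,
\[
1-\frac{4\Delta}K\sim\frac25\left(\frac{4\omega_0}K-1\right),
\qquad\text{or}\qquad
\frac K\Delta-4\sim\frac87\left(\frac{\omega_0}\Delta-1\right).
\]
As a check, the cubic fit to this curve published in Ref.~\cite{Kostin} has slope about $1.15$ at its endpoint, compared with $8/7\approx1.14$.

On the symmetric curve, reflection forces both $M_1$ and $J_0$ to vanish. The homoclinic orbit is thus doubly degenerate in three dimensions, although it looks ordinary within the symmetric plane. This explains how an arbitrarily small asymmetry can produce so much new behavior.

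\subsection{Earlier studies of asymmetry}

Kostin et al.\ \cite{Kostin} vary the weights and the widths separately. Our region needs both asymmetries together, since the widths are nearly proportional to the weights. It is also thin, as (\ref{window}) shows, and the intervals of $K$ constructed in Sec.~\ref{sec:attr} are much thinner still. A numerical survey would be unlikely to meet them by chance.

The argument of Smith and Gottwald \cite{Smith} concerns a Galerkin approximation, developed for Gaussian peaks. We do not dispute their analysis of that system. Theorems~\ref{thm1} and \ref{thm2} show that its conclusion fails as a general statement about bimodal distributions in the Kuramoto model.

For a single Lorentzian the reduced flow is one dimensional. Two is therefore the smallest number of Lorentzian components for which it can be chaotic.

\subsection{Directions for future research}

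\subsubsection{Extent of the chaotic region}

Our analysis is local near the points $A_\sigma$, and it gives no numerical value for how small $\ep$ must be. We have not determined the whole asymmetric stability diagram. Continuing the curve (\ref{flip}) to larger $\ep$ could show whether the chaotic windows widen, and whether they reach distributions with equal widths or equal weights.

\subsubsection{Other distributions and finite populations}

The bimodal Gaussian diagram of Ref.~\cite{Martens} has a point analogous to A. A center manifold calculation there should yield counterparts of $M_1$ and $J_0$, and the question is whether their product can be positive. It would also be useful to know how large $N$ must be before the chaos found here can be distinguished from finite-size fluctuations.

\appendix

\section{Bimodality of the distribution}\label{app:bimodal}

All critical points of (\ref{g}) lie between the two centers. At $A_\sigma$, put $\omega=mx$, $S_1=x^2-2\sigma x+2$ and $S_2=\sigma x^2-2x$. After clearing positive denominators, $-dg/d\omega$ has the sign of
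\[
(x+1)(S_1+S_2)^2+(x-1)(S_1-S_2)^2=2x\,\Pi(x),
\]
where
\[
\Pi(x)=(1+\sigma^2)x^4-6\sigma x^3+4x^2+4\sigma x-4 .
\]
By reflection we may assume $\sigma\ge0$. We have $\Pi(0)=-4$ and $\Pi(\pm1)=(1\mp\sigma)^2>0$. On $[-1,0]$ the polynomial is strictly convex. On $(0,1]$, the inequality $1+\sigma^2\ge2\sigma$ gives
\[
\frac{d\Pi}{dx}\ge2\sigma\left[4x(1-x)^2+2-x^2\right]+8(1-\sigma)x>0 .
\]
So $\Pi$ has exactly one root in each half of $(-1,1)$, and both roots are simple. The distribution has two nondegenerate maxima separated by a nondegenerate minimum, and this persists for nearby parameters.

\section{Eigenvalues of the saddle}\label{app:eig}

By (\ref{fen}), $\lambda=\sqrt2+O(\ep)$ and $-\alpha\lambda=\mu\,\partial_s\cV(s_*)$. This gives the first formula in (\ref{eig}).

The divergence of (\ref{sys}) in four dimensions is $\mu(4a-6r_+)-6eu$. Subtracting the normal eigenvalue given by (\ref{cofactor}), we find that the trace on the cone at the saddle is
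\[
\lambda(1-\alpha-\beta)=2\mu(a-2r_+)-4eu .
\]
Hence $\lambda(1+\alpha-\beta)=\mu R$, where
\[
R=2(a-2r_+)-4\kappa u-2\,\partial_s\cV(s_*).
\]
This is a smooth function of $(a,\delta,\chi,\kappa,\mu)$, and it is even in $(\delta,\chi)$. With $\delta=\chi D$, we can therefore write $R=R_0+\chi^2R_2$, where $R_0$ is the value at $\delta=\chi=0$ and $R_2$ is smooth.

When $\delta=\chi=0$, the saddle has $h=0$. The weak eigenvalue is then read from the equation for $h$, and equals $\mu(a-2r_+)-eu$. Thus $R_0=-2\kappa u$. The equation $p'=0$ gives $u=\frac12\mu(1-a+O(\ep))$. Along (\ref{flip}), it follows that
\[
R_0=-\tfrac35\ep^2+O(\ep^3).
\]

The limit of $R_2$ can be computed at $\kappa=\mu=0$. There $\cV=Q(P(\ell),\ell)$ and $\partial_\ell Q=a-2p$, so $R=-2(\partial_pQ)\,dP/d\ell$. For $\ell=\chi/12$, $\delta=7\chi/30$ and $a=2/5$, we have to leading order
\[
\partial_pQ=-2\ell+\delta-\tfrac12a\chi=-\tfrac2{15}\chi,\qquad
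\frac{dP}{d\ell}=-\tfrac12\chi-2\ell=-\tfrac23\chi .
\]
Hence $R_2=-\frac8{45}+O(\ep)$, which proves the second formula in (\ref{eig}).

For fixed $\sigma$, we may use $\alpha$ as the parameter along (\ref{flip}). Then $\beta=1+\alpha+\alpha^3\Theta(\alpha)$, with $\Theta$ of class $C^2$ and $\Theta(0)>0$. This curve is strictly convex for small $\alpha>0$, so it meets each line $n_0+n_1\alpha+n_2\beta=0$ in at most two points. There are countably many such lines with integer coefficients. Therefore $1,\alpha,\beta$ are rationally independent for all but countably many small $\ep$.

\begin{thebibliography}{99}
\bibitem{Kuramoto} Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence} (Springer, Berlin, 1984).
\bibitem{Crawford} J. D. Crawford, J. Stat. Phys. \textbf{74}, 1047 (1994).
\bibitem{Martens} E. A. Martens, E. Barreto, S. H. Strogatz, E. Ott, P. So, and T. M. Antonsen, Phys. Rev. E \textbf{79}, 026204 (2009); arXiv:0809.2129.
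\bibitem{Terada} Y. Terada, K. Ito, T. Aoyagi, and Y. Y. Yamaguchi, \emph{Nonstandard transitions in the Kuramoto model: A role of asymmetry in natural frequency distributions}, arXiv:1609.01489.
\bibitem{Yoneda} R. Yoneda and Y. Y. Yamaguchi, \emph{Classification of bifurcation diagrams in coupled phase-oscillator models with asymmetric natural frequency distributions}, arXiv:1901.02175.
\bibitem{Kostin} V. A. Kostin, V. O. Munyaev, G. V. Osipov, and L. A. Smirnov, \emph{Synchronization transitions and sensitivity to asymmetry in the bimodal Kuramoto systems with Cauchy noise}, arXiv:2212.05858.
\bibitem{So} P. So and E. Barreto, Chaos \textbf{21}, 033127 (2011); arXiv:1108.0038.
\bibitem{Bick} C. Bick, M. J. Panaggio, and E. A. Martens, Chaos \textbf{28}, 071102 (2018); arXiv:1802.05481.
\bibitem{Cheng} H. Cheng, S. Guo, Q. Dai, H. Li, and J. Yang, Nonlinear Dyn. \textbf{89}, 2273 (2017).
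\bibitem{Smith} L. D. Smith and G. A. Gottwald, Chaos \textbf{29}, 093127 (2019); arXiv:1905.02859.
\bibitem{OA08} E. Ott and T. M. Antonsen, Chaos \textbf{18}, 037113 (2008).
\bibitem{DK} G. Dangelmayr and E. Knobloch, Phil. Trans. R. Soc. Lond. A \textbf{322}, 243 (1987).
\bibitem{RK} A. M. Rucklidge and E. Knobloch, \emph{Chaos in the Takens-Bogdanov bifurcation with $O(2)$ symmetry}, arXiv:1609.02730.
\bibitem{HKK} A. J. Homburg, H. Kokubu, and M. Krupa, Ergodic Theory Dynam. Systems \textbf{14}, 667 (1994).
\bibitem{Naudot} V. Naudot, Ergodic Theory Dynam. Systems \textbf{16}, 1071 (1996).
\bibitem{Lancellotti} C. Lancellotti, Transport Theory Statist. Phys. \textbf{34}, 523 (2005).
\bibitem{Marvel} S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, Chaos \textbf{19}, 043104 (2009).
\bibitem{Fenichel} N. Fenichel, J. Differential Equations \textbf{31}, 53 (1979).
\bibitem{Jones} C. K. R. T. Jones, \emph{Geometric singular perturbation theory}, in Lecture Notes in Mathematics 1609 (Springer, Berlin, 1995), p. 44.
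\bibitem{Aubry} S. Aubry and G. Abramovici, Physica D \textbf{43}, 199 (1990).
\bibitem{Takens} F. Takens, Topology \textbf{10}, 133 (1971).
\bibitem{IY} Yu. S. Il'yashenko and S. Yu. Yakovenko, Russian Math. Surveys \textbf{46}, 1 (1991).
\bibitem{WY01} Q. Wang and L.-S. Young, Commun. Math. Phys. \textbf{218}, 1 (2001).
\bibitem{WY08} Q. Wang and L.-S. Young, Ann. of Math. \textbf{167}, 349 (2008).
\bibitem{BC} M. Benedicks and L. Carleson, Ann. of Math. \textbf{133}, 73 (1991).
\bibitem{MV} L. Mora and M. Viana, Acta Math. \textbf{171}, 1 (1993).
\bibitem{DN} R. Devaney and Z. Nitecki, Commun. Math. Phys. \textbf{67}, 137 (1979).
\bibitem{PT} J. Palis and F. Takens, \emph{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations} (Cambridge University Press, 1993).
\bibitem{Newhouse} S. E. Newhouse, Publ. Math. IH\'ES \textbf{50}, 101 (1979).
\bibitem{Robinson} C. Robinson, Commun. Math. Phys. \textbf{90}, 433 (1983).
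\bibitem{OA09} E. Ott and T. M. Antonsen, Chaos \textbf{19}, 023117 (2009).
\bibitem{DF} H. Dietert and B. Fernandez, Proc. R. Soc. A \textbf{474}, 20180467 (2018); arXiv:1801.01309.
\end{thebibliography}

\end{document}
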